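\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Complete mean convex self-expanders]
{Convexity and classification of complete mean convex self-expanders in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complete immersed two-sided self-expander of the mean curvature flow in $\R^3$ with nonnegative mean curvature is convex. No assumption is made on properness, on the size of the curvature or on the ends. Consequently these surfaces are classified by convex cones. The same conclusions hold in $\R^{n+1}$ when the two smallest principal curvatures satisfy $\kappa_1+(n-1)\kappa_2\geq 0$, and so for all 2-convex self-expanders. We also obtain a sharp pinching estimate for $k$-convex self-expanders.
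\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $x:\Sigma^n\to\R^{n+1}$ be a connected immersed hypersurface with a global unit normal $N$ and mean curvature vector $HN$. It is a \emph{self-expander} if
\begin{equation}\label{eq.exp}
H=\tfrac12\la x,N\ra ,
\end{equation}
which says that $\sqrt t\,\Sigma$, $t>0$, moves by mean curvature. Self-expanders describe how the flow leaves a conical singularity and how graphs behave for large time \cite{EH}, \cite{Sta}. When $H$ is allowed to change sign they are plentiful: one cone may carry several of them \cite{ACI}, and they may have positive genus \cite{HMW}. Our subject is the mean convex case $H\geq0$. We write $A$ for the second fundamental form and $\kappa_1\leq\dots\leq\kappa_n$ for the principal curvatures, and we call $\Sigma$ \emph{convex} if $\kappa_1\geq 0$.

For $n=1$ every complete self-expander is a properly embedded convex curve asymptotic to two rays \cite{Hal}. For $n\geq2$ the basic examples come from the work of Ecker and Huisken \cite{EH}. Let $\mathcal C_n$ be the set of closed convex cones in $\R^{n+1}$ with vertex $0$ and nonempty interior, other than $\R^{n+1}$ and the half-spaces. For $C\in\mathcal C_n$ the boundary $\partial C$ is an entire Lipschitz graph. Its evolution by mean curvature has the form $\sqrt t\,\Sigma_C$, where $\Sigma_C$ is a smooth convex self-expander. Ding \cite{Ding} and Z. Wang \cite{ZW} constructed mean convex self-expanders from mean convex cones, and for $n\geq3$ these need not be convex.

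For the other two basic types of soliton the mean convex theory is well developed. Huisken \cite{Hui} and Colding and Minicozzi \cite{CM} classified the mean convex self-shrinkers of polynomial volume growth. Spruck and Xiao \cite{SX} proved that complete mean convex translators in $\R^3$ are convex, and these were classified by X.-J. Wang \cite{Wang} and by Hoffman, Ilmanen, Mart\'in and White \cite{HIMW}. The theorem of \cite{SX} was extended to 2-convex translators in \cite{SS} and \cite{XY}.

For self-expanders the corresponding results assume a smooth conical end. Smoczyk \cite{Smo} proved convexity for properly immersed mean convex self-expanders in $\R^3$ that are smoothly asymptotic to a cone. Xie and Yu \cite{XY} treated 2-convex self-expanders in $\R^{n+1}$ that are smoothly asymptotic to a regular cone of positive mean curvature; see also Xie \cite{Xie}. In these proofs the cone supplies the limit of $A/H$ at infinity. The hypothesis already fails for $\Sigma_C$ when $C$ is an octant, and a complete self-expander is not known beforehand even to be proper. Whether the theorem of Spruck and Xiao holds for self-expanders without such a hypothesis was left open. Our main result is that it does.

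\begin{theorem}\label{th.main}
A complete immersed two-sided self-expander in $\R^3$ with $H\geq0$ is convex.
\end{theorem}

Together with the uniqueness of the flow of Lipschitz graphs, this yields a complete classification.

\begin{corollary}\label{cor.class}
A complete immersed two-sided self-expander $\Sigma\subset\R^3$ with $H\geq0$ is either a plane through the origin or equal to $\Sigma_C$ for exactly one $C\in\mathcal C_2$, and every $C\in\mathcal C_2$ occurs. In particular $\Sigma$ is a properly embedded entire Lipschitz graph, and $|A|\leq H\leq\frac12\operatorname{dist}(0,\Sigma)$.
\end{corollary}

Theorem \ref{th.main} is the case $n=2$ of part i. of the next result. Part i. also covers all 2-convex self-expanders, that is, those with $\kappa_1+\kappa_2\geq0$.

\begin{theorem}\label{th.high}
Let $\Sigma\subset\R^{n+1}$, $n\geq2$, be a complete immersed two-sided self-expander. Suppose that one of the following holds, where $\beta,\Lambda>0$ are arbitrary constants:\\
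i. $\kappa_1+(n-1)\kappa_2\geq0$;\\
ii. $\kappa_1+\beta\kappa_2\geq0$, $H\geq0$ and $n\leq5$;\\
iii. $\kappa_1+\beta\kappa_2\geq0$ and $|A|\leq\Lambda H$.\\
Then $\Sigma$ is convex. It is a hyperplane through the origin or $\Sigma_C$ for exactly one $C\in\mathcal C_n$.
\end{theorem}

A cone has a vanishing principal curvature in the radial direction. The main step of the proof shows that the extreme values of $A/H$ retain this feature, even though no cone is given. Let $\operatorname{Sym}(n)$ be the space of symmetric $n\times n$ matrices. A function on it is called \emph{invariant} if it is unchanged by conjugation with $O(n)$.

\begin{theorem}\label{th.null}
Let $\Sigma\subset\R^{n+1}$, $n\geq2$, be a complete immersed two-sided self-expander with $H>0$ and $|A|\leq\Lambda H$. For every invariant convex function $F:\operatorname{Sym}(n)\to\R$ there are points $p_j\in\Sigma$ such that
\[
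F(A/H)(p_j)\to\sup_\Sigma F(A/H)\quad\text{and}\quad\det(A/H)(p_j)\to0 .
\]
\end{theorem}

\begin{corollary}\label{cor.k}
Let $2\leq k\leq n-1$. A complete immersed two-sided self-expander in $\R^{n+1}$ with $\kappa_1+\dots+\kappa_k\geq0$ satisfies
\[
\kappa_1\geq-\frac{k-2}{n-k}\,H .
\]
\end{corollary}

The constant cannot be improved, so 3-convexity does not imply convexity (Remark \ref{rem.sharp}).

\begin{remark}
The method is due to Spruck and Xiao \cite{SX}. They bound the curvature of a translator by stability, apply the Omori--Yau maximum principle to a ratio of principal curvatures, and use the Codazzi equations to show that the tangential part of the velocity vanishes along the maximizing sequence. For a translator this forces $H\to1$, and compactness finishes the proof. For a self-expander the velocity $x/2$ is unbounded, and the vanishing of its tangential part leaves $H$ free to tend to $0$ or to $\infty$. We therefore turn their Codazzi argument into a pointwise inequality (Lemma \ref{lem.codazzi}) and replace the compactness step by a barrier (Lemma \ref{lem.barrier}). The use of the equation for $A/H$ goes back to Huisken \cite{Hui}, and that of invariant convexity in tensor maximum principles to Hamilton \cite{Ham}.
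\end{remark}

In section \ref{curv} we use stability to prove that $|A|\leq\Lambda H$ in cases i. and ii. of Theorem \ref{th.high}. Section \ref{null} contains the maximum principle argument for Theorem \ref{th.null}. The convexity statements and Corollary \ref{cor.k} are deduced in section \ref{convex}. In section \ref{cone} we recover the asymptotic cone and finish the classification.

\section{Stability and curvature estimates}\label{curv}

We write $x^T$ for the tangential part of $x$, $\B_\rho(p)$ for intrinsic balls, and $\LL=\Delta+\frac12\la x^T,\nabla\,\cdot\,\ra$ for the drift Laplacian. In an orthonormal frame $\tau_1,\dots,\tau_n$ we have $A=(h_{ij})$ and $D_{\tau_i}N=-A\tau_i$. The following identities are standard.

\begin{lemma}\label{lem.id}
On a self-expander,\\
i. $\nabla H=-\frac12Ax^T$ and $|x|^2=|x^T|^2+4H^2$;\\
ii. $\nabla^2|x|^2=2g+4HA$ and $\LL|x|^2=2n+|x|^2$;\\
iii. $\LL A+(|A|^2+\frac12)A=0$;\\
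iv. $\LL H+(|A|^2+\frac12)H=0$.
\end{lemma}

\begin{proof}
Part i. follows from \eqref{eq.exp}, and part ii. from $\nabla_{\tau_j}x^T=\tau_j+2HA\tau_j$. Differentiating i. and using the Codazzi equations gives $\nabla^2H=-\frac12\nabla_{x^T}A-\frac12A-HA^2$. Substituting this in Simons' identity $\Delta A=\nabla^2H+HA^2-|A|^2A$ proves iii., whose trace is iv.
\end{proof}

\begin{lemma}\label{lem.plane}
A complete self-expander with $H\geq0$ either has $H>0$ or is a hyperplane through the origin.
\end{lemma}

\begin{proof}
If $H$ vanishes somewhere, then $H\equiv0$ by Lemma \ref{lem.id} iv. and the strong maximum principle. Then $x=x^T$ and $\nabla^2|x|^2=2g$. By completeness $|x|^2$ attains its minimum at some point $p$, and there $x=x^T=0$. Along each unit speed geodesic $\gamma$ from $p$ we get $|x(\gamma(s))|=s$. So these geodesics are mapped to straight rays from the origin, and $\Sigma$ is a hyperplane.
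\end{proof}

When $H>0$ we set
\[
P=\frac AH,\qquad \eta=\nabla\log H,\qquad \LL_H=\LL+2\la\eta,\nabla\,\cdot\,\ra .
\]
Lemma \ref{lem.id} gives
\begin{equation}\label{eq.eta}
\eta=-\tfrac12Px^T,\qquad \LL_HP=0 .
\end{equation}
If $F$ is a smooth invariant function on $\operatorname{Sym}(n)$, then $F(P)$ is a smooth function on $\Sigma$, and \eqref{eq.eta} implies
\begin{equation}\label{eq.F}
\LL_H\big(F(P)\big)=\sum_kD^2F(P)(\nabla_kP,\nabla_kP).
\end{equation}
In particular $\LL_H|P|^2=2|\nabla P|^2\geq0$.

For the rest of this section $\Sigma$ is a complete self-expander such that
\begin{equation}\label{eq.hyp}
H>0,\quad\kappa_1+\beta\kappa_2\geq0,\quad\text{where $\beta\geq1$ and either $\beta=n-1$ or $2\leq n\leq5$.}
\end{equation}
The last restriction is used only in the following lemma.

\begin{lemma}\label{lem.bern}
Let $n,\beta$ be as in \eqref{eq.hyp}. Let $M^n\subset\R^{n+1}$ be a complete connected two-sided immersed minimal hypersurface with $\kappa_1+\beta\kappa_2\geq0$. If $\Delta w+|A|^2w=0$ has a positive solution on $M$, then $A\equiv0$.
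\end{lemma}

\begin{proof}
The positive solution makes $M$ stable \cite{FS}. Complete two-sided stable minimal hypersurfaces are flat for $n=2$ by \cite{FS}, \cite{dCP}, \cite{Pog}, and for $n=3,4,5$ by \cite{CL}, \cite{CLMS}, \cite{Maz} respectively. (The results for $n=3,4,5$ are needed only when $\beta\neq n-1$.)

Suppose that $n\geq3$ and $\beta=n-1$. Then $0=H\geq\kappa_1+(n-1)\kappa_2\geq0$, so $\kappa_2=\dots=\kappa_n$. Near a point where $A\neq0$ there are thus two distinct principal curvatures, of multiplicities $1$ and $n-1$. By do Carmo and Dajczer \cite{dCD}, a minimal hypersurface with this property is part of a catenoid. By analyticity and completeness $M$ covers the catenoid, which is simply connected for $n\geq 3$. But the catenoid has index one \cite{TZ}, a contradiction.
\end{proof}

We use the usual compactness theorem for immersions. A bound for $|A|$ on intrinsic balls makes smaller balls graphs with bounded $C^2$ norm over their tangent planes. An equation $H=\la X,N\ra$, with $X$ an affine vector field with bounded coefficients, then bounds all higher derivatives. If such bounds hold on balls of every radius, a subsequence of the pointed immersions converges smoothly to a complete pointed immersion.

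\begin{proposition}\label{prop.curv}
Assume \eqref{eq.hyp}. There is a constant $C_0$ such that
\begin{equation}\label{eq.curv}
|A|\leq C_0(1+|x|),\qquad|\nabla H|\leq C_0(1+|x|)H\qquad\text{on }\Sigma.
\end{equation}
\end{proposition}

\begin{proof}
Suppose the first inequality fails for every $C_0$. Then there are points $p_j$ with $|A|(p_j)\geq j/\rho_j$, where $\rho_j=(1+|x(p_j)|)^{-1}$. Let $q_j$ maximize $(\rho_j-d(p_j,\cdot))|A|$ over the closure of $\B_{\rho_j}(p_j)$. Put $Q_j=|A|(q_j)$ and $2s_j=\rho_j-d(p_j,q_j)$. Then $2s_jQ_j\geq j$ and $Q_j\geq j/\rho_j\geq j$. On $\B_{s_j}(q_j)$ we have
\[
|A|\leq2Q_j,\qquad|x|\leq\rho_j^{-1}\leq Q_j/j .
\]
Rescale this ball by $y=Q_j(x-x(q_j))$. The rescaled hypersurface has mean curvature $\la X_j,N\ra$, where
\[
X_j=\frac{x(q_j)}{2Q_j}+\frac y{2Q_j^2}\to0 .
\]
A subsequence converges to a complete two-sided minimal hypersurface $M$, with $\kappa_1+\beta\kappa_2\geq0$ and with $|A|=1$ at the base point.

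By Lemma \ref{lem.id} iv., the positive functions $w_j=H/H(q_j)$ satisfy, on the rescaled hypersurfaces,
\[
\Delta w_j+\la X_j,\nabla w_j\ra+\Big(|A|^2+\frac1{2Q_j^2}\Big)w_j=0,\qquad w_j(q_j)=1 .
\]
By the Harnack inequality and interior estimates, they subconverge to a positive solution of $\Delta w+|A|^2w=0$ on $M$. This contradicts Lemma \ref{lem.bern}.

For the second inequality fix $p\in\Sigma$, and dilate $\B_\rho(p)$ by $1/\rho$, where $\rho=(1+|x(p)|)^{-1}$. By the first inequality the resulting unit ball has curvature bounded independently of $p$. The drift $\rho x^T/2$ and the potential $\rho^2(|A|^2+\frac12)$ in the rescaled equation for $H$ are bounded as well. The Harnack inequality and the interior gradient estimate give $\rho|\nabla H|(p)\leq CH(p)$, with $C$ independent of $p$.
\end{proof}

The identity $\nabla H=-\frac12Ax^T$ now lets us compare $|A|$ with $H$.

\begin{theorem}\label{th.pinch}
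Assume \eqref{eq.hyp}. Then $|A|\leq\Lambda H$ on $\Sigma$ for some constant $\Lambda$.
\end{theorem}

\begin{proof}
First consider a point with $|x|\geq1$. If $\kappa_1\geq0$ there, then $|A|\leq H$. Otherwise $\kappa_2\geq|\kappa_1|/\beta$. Hence $|\kappa_i|\geq|\kappa_1|/\beta$ for all $i$, and
\[
|A|\leq\sum_i|\kappa_i|=H+2|\kappa_1| .
\]
By \eqref{eq.curv},
\[
|\kappa_1|\,|x^T|\leq\beta|Ax^T|=2\beta|\nabla H|\leq4\beta C_0|x|H .
\]
If $|x^T|\geq|x|/2$, this gives $|\kappa_1|\leq8\beta C_0H$. If $|x^T|<|x|/2$, then $H\geq|x|/4$ by Lemma \ref{lem.id} i., so $|A|\leq2C_0|x|\leq8C_0H$. In all cases
\begin{equation}\label{eq.out}
|P|\leq\Lambda_1:=1+16\beta C_0\qquad\text{on }\{|x|\geq1\}.
\end{equation}

Now suppose that $|P|(p_j)\to\infty$. Then $|x(p_j)|<1$ for large $j$. Therefore $|A|(p_j)\leq2C_0$ and $H(p_j)\to0$. By \eqref{eq.curv}, the pointed immersions $(\Sigma,p_j)$ subconverge to a complete self-expander $(\Sigma_\infty,p_\infty)$ with $H\geq0$ and $H(p_\infty)=0$. By Lemma \ref{lem.plane} it is a hyperplane, so $|x|\geq2$ on $\partial\B_3(p_\infty)$. Hence, for large $j$ in the subsequence, $p_j$ lies in a compact domain of $\Sigma$ on whose boundary $|x|>1$. Since $\LL_H|P|^2\geq0$, the maximum principle and \eqref{eq.out} give $|P|(p_j)\leq\Lambda_1$, a contradiction.
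\end{proof}

\section{Proof of Theorem \ref{th.null}}\label{null}

In this section $\Sigma$ is any complete self-expander of dimension $n\geq2$ with $H>0$ and $|P|\leq\Lambda$. By \eqref{eq.eta},
\begin{equation}\label{eq.etabound}
|\eta|\leq\tfrac12\Lambda|x^T| .
\end{equation}
Let $\mathcal S\subset\operatorname{Sym}(n)$ be the closure of the set of all matrices that represent $P$ in some orthonormal frame at some point of $\Sigma$. It is compact, and Theorem \ref{th.null} is equivalent to the following statement.

\begin{theorem}\label{th.null2}
Every invariant convex function $F:\operatorname{Sym}(n)\to\R$ attains its maximum over $\mathcal S$ at a singular matrix.
\end{theorem}

We need three lemmas. The first bounds the right side of \eqref{eq.F} from below.

\begin{lemma}\label{lem.codazzi}
At a point where every eigenvalue of $P$ has absolute value at least $\delta>0$,
\[
|\nabla P|\geq\tfrac14\delta^2|x^T| .
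\]
\end{lemma}

\begin{proof}
Take a frame that diagonalizes $P$ at the point. For each $k$ choose an index $i=i(k)\neq k$. Since $\nabla_kh_{ij}=H(\nabla_kP_{ij}+\eta_kP_{ij})$ and $P_{ik}=0$, the Codazzi equation $\nabla_kh_{ii}=\nabla_ih_{ik}$ reads
\[
\eta_kP_{ii}=\nabla_iP_{ik}-\nabla_kP_{ii}.
\]
Thus $\delta^2\eta_k^2\leq2(\nabla_iP_{ik})^2+2(\nabla_kP_{ii})^2$. Summing over $k$ gives $\delta^2|\eta|^2\leq4|\nabla P|^2$. On the other hand $|\eta|=\frac12|Px^T|\geq\frac12\delta|x^T|$ by \eqref{eq.eta}.
\end{proof}

This bound gives nothing where $x^T$ is small. At such points we use the following barrier. Its first term is effective when $H$ is large and its second when $H$ is small.

\begin{lemma}\label{lem.barrier}
The negative function
\[
\psi=-\log(1+H)-\frac1{1+|x|^2}
\]
satisfies $\LL_H\psi\geq\frac15-C_1|x^T|^2$ on $\Sigma$, where $C_1=\frac12\Lambda^2+2\Lambda+9$.
\end{lemma}

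\begin{proof}
By Lemma \ref{lem.id} iv., $\LL_HH=-(|A|^2+\frac12)H+2H|\eta|^2$. Using \eqref{eq.etabound} we get
\begin{equation}\label{eq.b1}
\LL_H\big(-\log(1+H)\big)\geq-\frac{\LL_HH}{1+H}\geq\frac H{2(1+H)}-\frac{\Lambda^2}2|x^T|^2 .
\end{equation}
By Lemma \ref{lem.id} ii. and \eqref{eq.etabound},
\[
\LL_H|x|^2=2n+|x|^2+4\la\eta,x^T\ra\geq1+|x|^2-2\Lambda|x^T|^2 .
\]
Therefore
\begin{equation}\label{eq.b2}
\begin{aligned}
\LL_H\Big(\frac{-1}{1+|x|^2}\Big)&=\frac{\LL_H|x|^2}{(1+|x|^2)^2}-\frac{8|x^T|^2}{(1+|x|^2)^3}\\
&\geq\frac1{1+|x|^2}-(2\Lambda+8)|x^T|^2 .
\end{aligned}
\end{equation}
If $H\geq1$, then $\frac H{2(1+H)}\geq\frac14$. If $H\leq1$, then $|x|^2\leq4+|x^T|^2$, so
\[
\frac1{1+|x|^2}\geq\frac1{5+|x^T|^2}\geq\frac15-|x^T|^2 .
\]
In either case the sum of \eqref{eq.b1} and \eqref{eq.b2} gives the claim.
\end{proof}

The third lemma provides the exhaustion function for an Omori--Yau argument. It is built from the intrinsic distance because $\Sigma$ need not be proper.

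\begin{lemma}\label{lem.dist}
Fix $p_0\in\Sigma$ and let $r=d(p_0,\cdot)$. There is a constant $C_2$ such that $\LL_H\log(1+r^2)\leq C_2$ on $\Sigma$ in the barrier sense.
\end{lemma}

\begin{proof}
We have $|x|\leq|x(p_0)|+r$ and $|A|\leq\Lambda H\leq\frac12\Lambda|x|$. By the Gauss equation, $\operatorname{Ric}=HA-A^2\geq-C(1+r)^2g$. The Laplacian comparison theorem gives
\[
\Delta r\leq\frac{n-1}r+C(1+r)
\]
away from $p_0$, in the barrier sense of Calabi \cite{Cal}. By \eqref{eq.etabound}, the drift $\frac12x^T+2\eta$ of $\LL_H$ has norm at most $C(1+r)$. Hence
\[
\LL_H\log(1+r^2)\leq\frac{2r\LL_Hr+2}{1+r^2}\leq C_2 .
\]
Near $p_0$ the function $\log(1+r^2)$ is smooth, so the bound also holds at $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.null2}]
Assume first that $F$ is smooth and $D^2F\geq c>0$. Let $m=\max_{\mathcal S}F=\sup_\Sigma F(P)$, and suppose that no maximizer is singular. Since $\mathcal S$ is compact, there is $\delta>0$ such that all eigenvalues of $P$ have absolute value at least $\delta$ on the open set
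\[
U=\{p\in\Sigma:F(P)(p)>m-\delta\}.
\]
By \eqref{eq.F} and Lemma \ref{lem.codazzi},
\[
\LL_H\big(F(P)\big)\geq\frac{c\,\delta^4}{16}|x^T|^2\qquad\text{on }U .
\]
Fix $p_0\in U$. Choose $\sigma>0$ so small that $\sigma C_1\leq c\,\delta^4/16$ and that the function
\[
w=F(P)+\sigma\psi
\]
satisfies $w(p_0)>m-\delta$. By Lemma \ref{lem.barrier},
\begin{equation}\label{eq.strict}
\LL_Hw\geq\frac\sigma5\qquad\text{on }U .
\end{equation}

Let $\e>0$. Since $w\leq m$ and $\Sigma$ is complete, $w-\e\log(1+r^2)$ attains its maximum at some point $q$. Because $\psi<0$,
\[
F(P)(q)>w(q)\geq w(p_0)>m-\delta ,
\]
so $q\in U$. At the maximum point, \eqref{eq.strict} and Lemma \ref{lem.dist} give $\sigma/5\leq\LL_Hw(q)\leq\e C_2$. Neither $\sigma$ nor $C_2$ depends on $\e$, so this is impossible for small $\e$.

For general $F$, let $F_\ell$ be the convolution of $F$ with a radial mollifier of width $1/\ell$, plus $|\cdot|^2/\ell$. Conjugation acts on $\operatorname{Sym}(n)$ by linear isometries, so $F_\ell$ is invariant. It is smooth and uniformly convex, and $F_\ell\to F$ uniformly on $\mathcal S$. By the first case each $F_\ell$ has a singular maximizer in $\mathcal S$. Any limit point of these is a singular maximizer of $F$.
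\end{proof}

\section{Proof of the convexity theorems}\label{convex}

Denote the eigenvalues of a symmetric matrix by $\lambda_1\leq\dots\leq\lambda_n$. The function $-\lambda_1$ is invariant and convex. If $H>0$ and $|A|\leq\Lambda H$, Theorem \ref{th.null2} therefore provides a matrix $S\in\mathcal S$ with
\begin{equation}\label{eq.S}
\lambda_1(S)=\inf_\Sigma\frac{\kappa_1}H,\qquad\det S=0,\qquad\operatorname{tr}S=1 .
\end{equation}

\begin{proof}[Proof of convexity in Theorems \ref{th.main} and \ref{th.high}]
In each case $\kappa_1+\beta\kappa_2\geq0$ for some $\beta>0$, with $\beta=n-1$ in case i. This forces $\kappa_2\geq0$, so we may take $\beta\geq1$. In each case we also have $H\geq0$; in case i. this is because $H\geq\kappa_1+(n-1)\kappa_2$. By Lemma \ref{lem.plane} we may assume $H>0$. Then $|A|\leq\Lambda H$, by Theorem \ref{th.pinch} in cases i. and ii., and by hypothesis in case iii.

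Let $S$ be as in \eqref{eq.S}. The closed condition $\lambda_1+\beta\lambda_2\geq0$ holds on $\mathcal S$. If $\lambda_1(S)<0$, then $\lambda_2(S),\dots,\lambda_n(S)$ are all positive, which contradicts $\det S=0$. Hence $\kappa_1\geq0$ on $\Sigma$. For $n=2$, condition i. is just $H\geq0$, so Theorem \ref{th.main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.k}]
The hypothesis gives $\kappa_k\geq0$ and
\begin{equation}\label{eq.k}
H\geq\kappa_{k+1}+\dots+\kappa_n\geq(n-k)\kappa_k .
\end{equation}
By Lemma \ref{lem.plane} we may assume $H>0$. From \eqref{eq.k} we get $\kappa_n\leq H$ and $\kappa_1\geq-(k-1)\kappa_k\geq-(k-1)H$. So $|A|/H$ is bounded, and there is a matrix $S$ as in \eqref{eq.S}. Its eigenvalues satisfy $\lambda_1+\dots+\lambda_k\geq0$ and $0\leq\lambda_k\leq1/(n-k)$.

If $\lambda_1\geq0$ we are done. Otherwise $\lambda_k>0$, so the zero eigenvalue of $S$ is one of $\lambda_2,\dots,\lambda_{k-1}$; in particular $k\geq 3$. Then
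\[
-\lambda_1\leq\lambda_2+\dots+\lambda_k\leq(k-2)\lambda_k\leq\frac{k-2}{n-k}. \qedhere
\]
\end{proof}

\begin{remark}\label{rem.sharp}
Let $3\leq k\leq n-1$ and $\tan^2\theta=k-2$. The cone over $S^1(\cos\theta)\times S^{n-2}(\sin\theta)\subset S^n$ has principal curvatures proportional to
\[
(-(k-2),0,1,\dots,1),
\]
so its mean curvature is positive. By Ding's theorem \cite{Ding}, there is a smooth properly embedded self-expander with $H>0$ that is smoothly asymptotic to this cone. On it, $(\kappa_1+\dots+\kappa_k)/H\to0$ and $\kappa_1/H\to-\frac{k-2}{n-k}$ at infinity. Applying \eqref{eq.F} and the maximum principle to smooth convex approximations of $-(\lambda_1+\dots+\lambda_k)$ shows that it is $k$-convex. So Corollary \ref{cor.k} is sharp. We do not know whether part ii. of Theorem \ref{th.high} remains true for $n\geq6$.
\end{remark}

\section{Asymptotic cones of convex self-expanders}\label{cone}

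It remains to pass from convexity to the classification. The argument uses only classical results. We need the following facts about the flow of graphs,
\begin{equation}\label{eq.graph}
V_t=\Big(\delta_{ij}-\frac{V_iV_j}{1+|DV|^2}\Big)V_{ij}\quad\text{in }\R^n\times(0,\infty),\qquad V(\cdot,0)=u_0 .
\end{equation}
If $u_0$ is Lipschitz, then \eqref{eq.graph} has a solution that is smooth for $t>0$, is continuous up to $t=0$, and grows at most linearly in space, uniformly on bounded time intervals \cite{EH}. The solution is unique in this class, and it is convex in space if $u_0$ is convex \cite{GGIS}.

Let $C\in\mathcal C_n$, and let $e$ be a unit vector in its interior. Then $C$ is the epigraph, in the direction $e$, of a convex Lipschitz function $u_0$ on $e^\perp$ that is positively homogeneous of degree one. By uniqueness the solution of \eqref{eq.graph} satisfies $V(y,t)=\sqrt t\,V(y/\sqrt t,1)$. Thus the graph $\Sigma_C$ of $V(\cdot,1)$ is a convex self-expander, and $\sqrt t\,\Sigma_C\to\partial C$ as $t\to0$. In particular $\Sigma_C$ is not a hyperplane, and it determines $C$. The proof below also shows that $\Sigma_C$ does not depend on $e$.

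The next proposition completes the proofs of Corollary \ref{cor.class} and Theorem \ref{th.high}.

\begin{proposition}\label{prop.cone}
Let $\Sigma\subset\R^{n+1}$, $n\geq2$, be a complete immersed convex self-expander that is not a hyperplane. Then $x$ embeds $\Sigma$ onto $\Sigma_C$ for some $C\in\mathcal C_n$, and $|A|\leq H\leq\frac12\operatorname{dist}(0,\Sigma)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.plane}, $H>0$. The sectional curvature of $\Sigma$ is nonnegative. If it is not identically zero, Sacksteder's theorem \cite{Sac} says that $x$ embeds $\Sigma$ as the boundary of a closed convex set $K$ with nonempty interior. If $\Sigma$ is flat, it is a cylinder over a complete plane curve by Hartman and Nirenberg \cite{HN}. The curve satisfies \eqref{eq.exp}, so it is properly embedded and convex \cite{Hal}, and the same conclusion holds.

Since $H>0$, the normal $N$ points into $K$. Writing $K$ as the intersection of its supporting half-spaces and using \eqref{eq.exp}, we obtain
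\begin{equation}\label{eq.K}
K=\{z:\la z,N(p)\ra\geq2H(p)\text{ for all }p\in\Sigma\}.
\end{equation}
In particular $2H(p)\leq|z|$ for all $z\in K$. Together with $A\geq0$, this proves the curvature bound.

Define
\[
C=\{z:\la z,N(p)\ra\geq0\text{ for all }p\in\Sigma\},
\]
and fix $z_0\in K$. By \eqref{eq.K},
\begin{equation}\label{eq.sandwich}
z_0+C\subset K\subset C .
\end{equation}
So the closed convex cone $C$ has nonempty interior. It is neither $\R^{n+1}$ nor a half-space, because $N$ is not constant. Hence $C\in\mathcal C_n$.

Let $e$ be any unit vector in the interior of $C$, and let $u_0$ be as above. Then $\la N,e\ra>0$ on $\Sigma$. By \eqref{eq.K} and \eqref{eq.sandwich}, $K$ is the epigraph of a smooth function $u$ on $e^\perp$ with $0\leq u-u_0\leq b$ for some constant $b$. The function $V(y,t)=\sqrt t\,u(y/\sqrt t)$ solves the equation in \eqref{eq.graph} and satisfies $0\leq V-u_0\leq b\sqrt t$. It is therefore the unique solution with initial value $u_0$, and $\Sigma=\Sigma_C$.
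\end{proof}

\begin{thebibliography}{99}

\bibitem{ACI} S. Angenent, D. Chopp and T. Ilmanen, \emph{A computed example of nonuniqueness of mean curvature flow in $\R^3$}, Comm. Partial Differential Equations 20 (1995).

\bibitem{Cal} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958).

\bibitem{CL} O. Chodosh and C. Li, \emph{Stable minimal hypersurfaces in $\R^4$}, Acta Math. 233 (2024).

\bibitem{CLMS} O. Chodosh, C. Li, P. Minter and D. Stryker, \emph{Stable minimal hypersurfaces in $\R^5$}, arXiv:2401.01492.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012).

\bibitem{Ding} Q. Ding, \emph{Minimal cones and self-expanding solutions for mean curvature flows}, Math. Ann. 376 (2020).

\bibitem{dCD} M. do Carmo and M. Dajczer, \emph{Rotation hypersurfaces in spaces of constant curvature}, Trans. Amer. Math. Soc. 277 (1983).

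\bibitem{dCP} M. do Carmo and C. K. Peng, \emph{Stable complete minimal surfaces in $\R^3$ are planes}, Bull. Amer. Math. Soc. 1 (1979).

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. 130 (1989).

\bibitem{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. 40 (1991).

\bibitem{Hal} H. P. Halldorsson, \emph{Self-similar solutions to the curve shortening flow}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{Ham} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

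\bibitem{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959).

\bibitem{HIMW} D. Hoffman, T. Ilmanen, F. Mart\'in and B. White, \emph{Graphical translators for mean curvature flow}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{HMW} D. Hoffman, F. Mart\'in and B. White, \emph{Expanders for mean curvature flow and counterexamples to Ilmanen's genus-reduction conjecture}, arXiv:2605.09657.

\bibitem{Hui} G. Huisken, \emph{Local and global behaviour of hypersurfaces moving by mean curvature}, Proc. Sympos. Pure Math. 54, Part 1 (1993).

\bibitem{Maz} L. Mazet, \emph{Stable minimal hypersurfaces in $\R^6$}, arXiv:2405.14662.

\bibitem{Pog} A. V. Pogorelov, \emph{On the stability of minimal surfaces}, Soviet Math. Dokl. 24 (1981).

\bibitem{Sac} R. Sacksteder, \emph{On hypersurfaces with no negative sectional curvatures}, Amer. J. Math. 82 (1960).

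\bibitem{Smo} K. Smoczyk, \emph{Self-expanders of the mean curvature flow}, Vietnam J. Math. 49 (2021).

\bibitem{SS} J. Spruck and L. Sun, \emph{Convexity of 2-convex translating solitons to the mean curvature flow in $\R^{n+1}$}, J. Geom. Anal. 31 (2021).

\bibitem{SX} J. Spruck and L. Xiao, \emph{Complete translating solitons to the mean curvature flow in $\R^3$ with nonnegative mean curvature}, Amer. J. Math. 142 (2020).

\bibitem{Sta} N. Stavrou, \emph{Selfsimilar solutions to the mean curvature flow}, J. Reine Angew. Math. 499 (1998).

\bibitem{TZ} L.-F. Tam and D. Zhou, \emph{Stability properties for the higher dimensional catenoid in $\R^{n+1}$}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem{Wang} X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. 173 (2011).

\bibitem{ZW} Z. Wang, \emph{Mean convex smoothing of mean convex cones}, Geom. Funct. Anal. 34 (2024).

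\bibitem{Xie} J. Xie, \emph{Convexity of mean convex asymptotically conical self-expanders to the mean curvature flow}, preprint (2025).

\bibitem{XY} J. Xie and J. Yu, \emph{Convexity of 2-convex translating and expanding solitons to the mean curvature flow in $\R^{n+1}$}, J. Geom. Anal. 33 (2023); arXiv:2211.14281.

\end{thebibliography}

\end{document}
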